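\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{A short proof of the gap between LEF growth\\ and residual finiteness growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Bradford proved that two-generated residually finite groups can have
arbitrarily fast full residual finiteness growth while their LEF growth
stays below a doubly exponential function. We give a short, self-contained
proof, using wreath products of dihedral groups by cyclic $2$-groups.
The same argument lowers the bound from doubly exponential to exponential.
\end{abstract}

\section{Introduction}

A finitely generated group $\Gamma$ is \emph{LEF} if the partial
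multiplication table of each ball in its word metric can be found inside a
finite group \cite{VerGor}. It is \emph{residually finite} if this can always
be achieved by a homomorphism defined on all of $\Gamma$. Asking how large
the finite group must be, for the ball of radius $n$, leads in the first case
to the \emph{LEF growth} $\mathcal{L}_{\Gamma}(n)$ \cite{ArzChe,BoRaStud},
and in the second to the \emph{full residual finiteness growth}
$\mathcal{R}_{\Gamma}(n)$ \cite{BoRaMcR}.

One always has $\mathcal{L}_{\Gamma} \leq \mathcal{R}_{\Gamma}$, and for
finitely presented groups the two functions are equivalent. Bou-Rabee and
Studenmund \cite{BoRaStud} asked whether they are equivalent for all finitely
generated residually finite groups. Bradford showed that they can be
arbitrarily far apart.

\begin{thm}[\cite{Brad} Theorem 1.1] \label{MainThm}
One can find a class $\mathcal{C}$ of $2$-generated groups and a function
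$f_0 : \mathbb{N} \rightarrow \mathbb{N}$ such that:
\begin{itemize}
\item[(i)] every $f : \mathbb{N} \rightarrow \mathbb{N}$ satisfies
$f \preceq \mathcal{R}_{B_f}$ for some $B_f \in \mathcal{C}$;
\item[(ii)] every $\Gamma \in \mathcal{C}$ satisfies
$\mathcal{L}_{\Gamma} \preceq f_0$;
\item[(iii)] $f_0(n) \preceq \exp(\exp(n))$.
\end{itemize}
\end{thm}

We give a simpler proof of Theorem \ref{MainThm}, in the following sharper form.

\begin{thm} \label{ExpThm}
For every $f : \mathbb{N} \rightarrow \mathbb{N}$ there is a residually finite
group $B_f$, with a generating set $S$ of two elements, such that for all
$n \in \mathbb{N}$,
\begin{equation*}
\mathcal{R}_{B_f}^S(8n) \geq f(n)
\qquad \text{and} \qquad
\mathcal{L}_{B_f}^S(n) \leq 2^{72n}.
\end{equation*}
\end{thm}

Theorem \ref{MainThm} follows on letting $\mathcal{C}$ consist of these groups
and setting $f_0(n) = 2^{72n}$.

The examples in \cite{Brad} are those of Bou-Rabee and Seward \cite{BoRaSewa}.
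Like B.H. Neumann's groups \cite{Neum}, they lie in a product of alternating
groups, and are generated by a sequence of long cycles and a sequence of
$3$-cycles. A variant was introduced in \cite{BradRF}, and its LEF growth is
bounded in \cite{BradStab}. In both families the large finite quotients come
from making the cycles long. The lengths also determine which conjugates of
the $3$-cycles commute, so the parameters must be chosen recursively to avoid
a list of congruences. The lower bound on $\mathcal{R}_{\Gamma}$ then uses
generation and simplicity of the alternating groups.

We give these two jobs to independent parameters. Our $k$th factor is
$D_{p_k} \wr C_{2^{k+1}}$, where $p_k$ is any odd prime. The powers of $2$
ensure, with no choices to make, that a certain short commutator survives in
the $k$th factor alone. It has order $p_k$, so the lower bound is Lagrange's
theorem. For the upper bound, a short word cannot tell a large dihedral group
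from a smaller one, nor one late factor from another. We therefore shrink the
dihedral groups and discard the late factors.

The ingredients have a history. Diagonal products of wreath products, with
the two generators of a dihedral lamp group placed far apart, were used to
study random walks by Brieussel \cite{Brie} and by Brieussel and Zheng
\cite{BrieZheng}. Our groups are a two-generator version of theirs. Part (ii)
of Lemma \ref{ShortLem} below is essentially an observation from \cite{Brie},
and the counting of traversals in part (i) is an idea used in
\cite{BrieZheng}. Storing several generators in one element of a wreath
product, and extracting their commutators by shifting, goes back to B.H. and
H. Neumann \cite{NeumNeum}; see \cite{Wilson} for the residually finite
setting. The plan of isolating one factor by a short commutator is that of
\cite{BoRaSewa}, and the plan of shrinking the factors is that of \cite{Brad}.
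Our groups are soluble of derived length at most $3$. Two-generated groups of
this kind with arbitrarily fast residual finiteness growth were obtained
earlier, by a different construction, by Darbinyan \cite{Darb}. What we
contribute is the choice of factors, which makes both estimates short.
No result from these papers is used in the proof.

Section \ref{PrelimSect} contains the definitions and a standard criterion for
local embeddings. Theorem \ref{ExpThm} is proved in Section \ref{MainSect},
and Section \ref{QuSect} discusses the sharpness of the exponential bound.

\subsection*{Basic notation and terminology}

We write $\mathbb{N} = \{1,2,\ldots\}$. For functions $f,g$ on $\mathbb{N}$,
the notation $f \preceq g$ means that for some $C \in \mathbb{N}$ we have
$f(n) \leq g(Cn)$ for all $n \in \mathbb{N}$. We write $f \approx g$, and call
$f$ and $g$ equivalent, if also $g \preceq f$. The ball of radius $n$ about
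the identity, in the word metric of a generating set $S$, is $B_S(n)$.

\section{Preliminaries} \label{PrelimSect}

\begin{defn}
Let $\Gamma$ be generated by a finite set $S$, and let $Q$ be a group.
An injective map $\pi : B_S(n) \rightarrow Q$ is a \emph{local embedding} if
$\pi(gh) = \pi(g)\pi(h)$ whenever $g,h,gh \in B_S(n)$.
The least order of a finite group $Q$ receiving such a map is
$\mathcal{L}_{\Gamma}^S(n)$. The least order of a finite group $Q$ receiving a
homomorphism from $\Gamma$ which is injective on $B_S(n)$ is
$\mathcal{R}_{\Gamma}^S(n)$.
\end{defn}

Changing $S$ replaces these functions by equivalent ones, which is why $S$ is
omitted in Theorem \ref{MainThm}.

By a \emph{marked group} we mean a group with two distinguished elements,
always called $a$ and $t$; they need not generate it. A \emph{relation} of a
marked group is a word in $a^{\pm 1}, t^{\pm 1}$ which evaluates to $1$ there.
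A direct product of marked groups is marked by the tuple of the elements $a$
and the tuple of the elements $t$. Its relations are thus the words which are
relations of every factor.

\begin{lem} \label{RelLem}
Let $\Gamma$ and $Q$ be marked groups with the same relations of length at
most $3n$. If $S = \{a,t\}$ generates $\Gamma$ and $Q$ is finite, then
$\mathcal{L}_{\Gamma}^S(n) \leq \lvert Q \rvert$.
\end{lem}

\begin{proof}
Represent each $g \in B_S(n)$ by a word $v_g$ of length at most $n$, and let
$\pi(g)$ be the value of $v_g$ in $Q$. If $\pi(g) = \pi(h)$, then
$v_g v_h^{-1}$ is a relation of $Q$, hence of $\Gamma$, so $g = h$.
If $g,h,gh \in B_S(n)$, then $v_g v_h v_{gh}^{-1}$ is a relation of $\Gamma$,
hence of $Q$, so $\pi(g)\pi(h) = \pi(gh)$.
\end{proof}

\section{Diagonal products of dihedral wreath products} \label{MainSect}

\subsection{The groups}

For $p \in \mathbb{N}$ let $D_p = \langle x,y \mid x^2, y^2, (xy)^p \rangle$
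be the dihedral group of order $2p$. For $m \in \mathbb{N}$ let
\begin{equation*}
W(m,p) = D_p \wr C_{2m}
= (D_p)^{\mathbb{Z}/2m\mathbb{Z}} \rtimes \langle t \rangle,
\end{equation*}
where $t$ has order $2m$ and acts on functions
$g : \mathbb{Z}/2m\mathbb{Z} \rightarrow D_p$ by $(tgt^{-1})(j) = g(j-1)$.
We mark $W(m,p)$ by $t$ and by the function $a$ which takes the value $x$ at
$0$, the value $y$ at $m$, and the value $1$ elsewhere.
For $i \in \mathbb{Z}$ write $a_i = t^i a t^{-i}$. In $W(m,p)$ this is an
involution, given by
\begin{equation} \label{ShiftEqn}
a_i(j) = \begin{cases}
x & \text{if } i \equiv j \pmod{2m}, \\
y & \text{if } i \equiv j + m \pmod{2m}, \\
1 & \text{otherwise.}
\end{cases}
\end{equation}
Now fix any sequence $p_0, p_1, \ldots$ of odd primes, and put
\begin{equation*}
\Gamma = \langle a,t \rangle \leq \prod_{k \geq 0} W(2^k,p_k),
\qquad S = \{a,t\}.
\end{equation*}
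As a subgroup of a product of finite groups, $\Gamma$ is residually finite.

\subsection{Finite quotients}

\begin{propn} \label{LBProp}
For all $k \geq 0$ and $n \geq 2^{k+3}$ we have
$\mathcal{R}_{\Gamma}^S(n) \geq p_k$.
\end{propn}

\begin{proof}
The word $w_k = (a\, a_{2^k})^2$ has length $4 + 2^{k+2} \leq n$.
We evaluate it in the factor $W(2^l,p_l)$.
\begin{itemize}
\item If $l < k$, then $t^{2^k} = 1$, so $w_k = a^4 = 1$.
\item If $l > k$, then $a$ and $a_{2^k}$ have disjoint supports, since
$2^k \not\equiv 0 \pmod{2^l}$. They are commuting involutions, so $w_k = 1$.
\item If $l = k$, then $a\, a_{2^k}$ takes the value $xy$ at $0$, the value
$yx$ at $2^k$, and $1$ elsewhere. As $p_k$ is odd, $w_k$ has order $p_k$.
\end{itemize}
So $B_S(n)$ contains an element of prime order $p_k$. Under a homomorphism
which is injective on $B_S(n)$, its image is nontrivial, and so still has
order $p_k$.
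\end{proof}

\subsection{Local embeddings}

\begin{lem} \label{ShortLem}
Let $w$ be a word in $a^{\pm 1}, t^{\pm 1}$ of length less than $N$.
\begin{itemize}
\item[(i)] For fixed $m$, whether $w$ is a relation of $W(m,p)$ is the same
for all $p \geq N/m$.
\item[(ii)] Whether $w$ is a relation of $W(m,p)$ is the same for all
$m \geq N$ and all $p \geq 1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $e$ be the exponent sum of $t$ in $w$, and let $i_s$ be the exponent sum
of $t$ to the left of the $s$th letter $a^{\pm 1}$. In every $W(m,p)$ we have
\begin{equation*}
w = a_{i_1} \cdots a_{i_r} t^e, \qquad \text{where} \quad
\lvert e \rvert < N \quad \text{and} \quad
\sum_{s=1}^{r-1} \lvert i_{s+1} - i_s \rvert < N.
\end{equation*}
For $j \in \mathbb{Z}/2m\mathbb{Z}$, form a word $u_j$ by reading through
$i_1, \ldots, i_r$, writing $x$ for each term congruent to $j$ and $y$ for each
term congruent to $j+m$ modulo $2m$. This word does not depend on $p$.
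By (\ref{ShiftEqn}), $w$ is a relation of $W(m,p)$ if and only if $2m \mid e$
and every $u_j$ is trivial in $D_p$.

(i) Each change of letter in $u_j$ requires the sequence $(i_s)$ to travel a
distance of at least $m$. There are therefore fewer than $N/m \leq p$ changes,
so $u_j$ is a product of at most $p$ powers of $x$ and $y$. Cancelling subwords
$xx$ and $yy$ leaves an alternating word of length at most $p$. A nonempty
alternating word of length less than $2p$ is nontrivial in $D_p$. Hence $u_j$
is trivial in $D_p$ exactly when it cancels completely, and this condition does
not involve $p$.

(ii) Here $2m \mid e$ only if $e = 0$, and two terms $i_s$ are congruent modulo
$m$ only if they are equal. So each nonempty $u_j$ is $x^c$ or $y^c$, where $c$
is the multiplicity of a single integer in the list $i_1, \ldots, i_r$, and
every such multiplicity arises. Thus $w$ is a relation exactly when $e = 0$
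and all the multiplicities are even. This condition involves neither $m$
nor $p$.
\end{proof}

\begin{propn} \label{UBProp}
For all $n \in \mathbb{N}$ we have $\mathcal{L}_{\Gamma}^S(n) \leq 2^{72n}$.
\end{propn}

\begin{proof}
Choose $N = 2^K$ with $3n < N \leq 6n$, and set
\begin{equation*}
Q = \prod_{k=0}^{K} W(2^k,q_k), \qquad \text{where } q_k = \min(p_k, 2^{K-k}).
\end{equation*}
Consider words of length less than $N$. For $k \leq K$, the group $W(2^k,p_k)$
has the same such relations as $W(2^k,q_k)$: either $p_k = q_k$, or
Lemma \ref{ShortLem} (i) applies. For $k > K$, it has the same such relations
as $W(2^K,q_K)$, by Lemma \ref{ShortLem} (ii). So $\Gamma$ and $Q$ have the same
relations of length at most $3n$, and Lemma \ref{RelLem} gives
$\mathcal{L}_{\Gamma}^S(n) \leq \lvert Q \rvert$.
Finally, $\lvert W(m,q) \rvert = 2m (2q)^{2m} \leq (4q)^{2m}$, so
\begin{equation*}
\log_2 \lvert Q \rvert \leq \sum_{k=0}^{K} 2^{k+1} (K-k+2)
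\leq 2N \sum_{j \geq 0} \frac{j+2}{2^j} = 12N \leq 72n. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExpThm}]
Let $p_k$ be an odd prime exceeding $f(n)$ for all $n$ with
$2^k \leq n < 2^{k+1}$, and let $B_f$ be the resulting group $\Gamma$.
For $n$ in that range, Proposition \ref{LBProp} gives
$\mathcal{R}_{B_f}^S(8n) \geq p_k \geq f(n)$.
The other inequality is Proposition \ref{UBProp}.
\end{proof}

\begin{rmrk} \label{SharpRmrk}
Proposition \ref{UBProp} gives the true growth type. The $2^r$ words
$a^{\epsilon_0} t \cdots a^{\epsilon_{r-1}} t$, with $\epsilon_j \in \{0,1\}$,
have distinct values in any factor $W(m,p)$ with $m \geq r$, since the
coordinate at $j$ is $x^{\epsilon_j}$ for $0 \leq j < r$. Hence
$\mathcal{L}_{\Gamma}^S(2r) \geq \lvert B_S(2r) \rvert \geq 2^r$, and
$\mathcal{L}_{\Gamma}(n) \approx \exp(n)$ for every choice of primes.
\end{rmrk}

\section{Further Questions} \label{QuSect}

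No soluble examples can improve on the exponential bound. Indeed, suppose that
$\Gamma$ is finitely generated, soluble and residually finite, and that
$\mathcal{R}_{\Gamma}$ is not bounded by a polynomial. Then $\Gamma$ is not
virtually nilpotent (\cite{BoRaMcR} Theorem 1.3), so it has exponential word
growth by the Milnor--Wolf theorem, and
$\exp(n) \preceq \mathcal{L}_{\Gamma}(n)$. We do not know what happens without
solubility.

\begin{qu}
Does Theorem \ref{MainThm} hold for some subexponential function $f_0$?
\end{qu}

A positive answer would supply groups of intermediate LEF growth, which are
asked for in \cite{Brad}.

\end{document}
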